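\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\textup{LL}}
\newcommand{\CS}{\textup{CS}}
\newcommand{\rw}{\textup{w}}
\newcommand{\rs}{\textup{s}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sinc}{sinc}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{Sharp constants in Lieb-Thirring inequalities for intermediate statistics in one dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound the energy of an arbitrary state of the Lieb-Liniger gas from below by an explicit local functional of the density which is optimal at both high and low density. We also show that Bogoliubov's two-term approximation is a lower bound without any error term. The constant in the Lieb-Liniger inequality of Lundholm and Solovej is raised from $3\cdot10^{-5}$ to $1/4$, within a factor two of the best possible, and the best constant in their Calogero-Sutherland inequality is found to be $1/8$.
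\end{abstract}

\section{Introduction}

Identical particles on a line need not be bosons or fermions. The two standard families of intermediate statistics are described by symmetric wave functions $\psi$ and the Lieb-Liniger and Calogero-Sutherland operators
\begin{align*}
\hat T_\LL&=-\frac12\sum_{j=1}^N\partial_j^2+\sum_{j<k}2\eta\,\delta(x_j-x_k),\\
\hat T_\CS&=-\frac12\sum_{j=1}^N\partial_j^2+\sum_{j<k}\frac{\alpha(\alpha-1)}{(x_j-x_k)^2}.
\end{align*}
We take $\eta>0$ and $\alpha\ge1$. For normalized $\psi$ we write $T_\LL$, $T_\CS$ for the corresponding energies and $\rho$ for the one-particle density, so that $\int\rho=N$.

For fermions, i.e.\ $\eta=\infty$ or $\alpha=1$, the Lieb-Thirring inequality \cite{LT} bounds the energy from below by a multiple of $\int\rho^3$. Read and Schulz \cite{RS} recently proved that the best multiple is $\pi^2/8$, the same as for a single particle.

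Lundholm and Solovej \cite[Theorem 1]{LS} extended the Lieb-Thirring inequality to intermediate statistics. Let $\xi_\LL(\gamma)\in[0,\pi/2)$ solve $\xi\tan\xi=\gamma$. Let $\xi_\CS(\alpha)^2$ be the lowest eigenvalue of $-\partial_r^2+\alpha(\alpha-1)r^{-2}$ on $(0,1)$, with Dirichlet condition at $0$ and Neumann condition at $1$. Their theorem states that
\begin{align}
T_\LL&\ge C_\LL\int_\R\xi_\LL(2\eta/\rho^*)^2\rho^3, & 3\cdot10^{-5}&\le C_\LL\le\tfrac23,\label{LS1}\\
T^Q_\CS&\ge C_\CS\,\xi_\CS(\alpha)^2\frac{(\int_Q\rho)^3}{|Q|^2}, & \tfrac1{32}&\le C_\CS\le\tfrac23.\label{LS2}
\end{align}
Here $\rho^*\ge\rho$ is the Hardy-Littlewood maximal function, $Q$ is any interval with $\int_Q\rho\ge2$, and $T^Q_\CS$ is the energy in $Q$, defined in \eqref{TQ}. Lundholm, Portmann and Solovej \cite[Theorem 7]{LPS} replaced $\rho^*$ by $\rho$, with a constant of the same order of magnitude. For homogeneous repulsive interactions, K\"ogler and Nam \cite{KN} showed that the best constant tends to the one-particle constant in the limit of strong coupling.

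The natural benchmark for \eqref{LS1} is the ground state energy per length of the homogeneous gas, $\frac12e(\gamma)\rho^3$ with $\gamma=2\eta/\rho$, computed by Lieb and Liniger \cite{LL}. It satisfies $e(\infty)=\pi^2/3$ and
\begin{equation}\label{bog}
e(\gamma)=\gamma-\frac4{3\pi}\gamma^{3/2}+o(\gamma^{3/2}),\qquad\gamma\to0.
\end{equation}
This is the prediction of Bogoliubov's theory, and it was derived by Gaudin \cite{G} from Hutson's analysis \cite{H} of the Lieb-Liniger integral equation; see the account in \cite{TW}. The functional $\frac12\int e(2\eta/\rho)\rho^3$ describes trapped gases in suitable limits $N\to\infty$ \cite{LSY}. We are interested in bounds of comparable accuracy that hold for every $N$ and every state.

\subsection{Main results}

For $\gamma>0$ put $\nu=\min\{\frac23,\frac2\pi\sqrt\gamma\}$ and define
\begin{equation}\label{fdef}
\begin{gathered}
f_\rw(\gamma)=\frac{2\gamma}\pi\arctan\frac{\pi\nu}\gamma-\frac{\pi^2\nu^3}{24},\qquad
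f_\rs(\gamma)=\frac{\pi^2}4\Big(\frac\gamma{\gamma+8}\Big)^2,\\
f(\gamma)=\frac{32f_\rw(\gamma)+\gamma f_\rs(\gamma)}{32+\gamma}.
\end{gathered}
\end{equation}
The subscripts stand for weak and strong coupling.

\begin{thm}\label{main}
For every $N\ge1$, $\eta>0$ and normalized symmetric $\psi\in H^1(\R^N)$,
\begin{equation}\label{m1}
T_\LL\ge\frac12\int_\R f(2\eta/\rho)\,\rho^3\ \ge\ \frac14\int_\R\xi_\LL(2\eta/\rho)^2\rho^3 .
\end{equation}
Here $f(\gamma)=\gamma-\frac4{3\pi}\gamma^{3/2}+O(\gamma^2)$ as $\gamma\to0$, and $f(\gamma)=\frac{\pi^2}4+O(\gamma^{-1})$ as $\gamma\to\infty$. Furthermore,
\begin{align}
T_\LL&\ge\int_\R\Big(\eta\rho^2-\frac2{3\pi}(2\eta\rho)^{3/2}\Big)_+,\label{m2}\\
T_\LL&\ge\frac{\pi^2}8\int_\R\frac{\rho^3}{(1+4\rho/\eta)^2}.\label{m3}
\end{align}
For each $\eta$, both coefficients in \eqref{m2} and the constant $\pi^2/8$ in \eqref{m3} are optimal. The best constant in \eqref{LS1} satisfies $\frac14\le C_\LL\le\frac12$.

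In the Calogero-Sutherland case, \eqref{LS2} holds for all $\alpha\ge1$ with $C_\CS=1/8$, and no larger constant works for all $\alpha\ge1$.
\end{thm}

The precise meaning of optimality is given in Theorem \ref{opt}. By \eqref{m2}, the expansion \eqref{bog}, evaluated at the local density, is an exact lower bound. It needs no gradient correction and no assumption on $N$ or on the variation of $\rho$. The bound \eqref{m3} extends the inequality of \cite{RS} to finite coupling, and \eqref{m1} combines the two optimal limits in a single functional.

One would most like to have $T_\LL\ge\frac38\int e(2\eta/\rho)\rho^3$, where $\frac38$ is the largest factor allowed by dilute states. We do not prove this. The ratio $f/e$ tends to $1$ as $\gamma\to0$ and to $\frac34$ as $\gamma\to\infty$, but it drops below $\frac34$ in between. The exact value of $C_\LL$ also remains open.

We replace the subdivision of space in \cite{LS,LPS} by exclusion principles that hold at each point, up to a total derivative. The one for low density adapts the argument of Read and Schulz, which builds on \cite{BL}, to the fermionized wave function of Girardeau \cite{Gi}. The quadratic flux and its kernel are those of \cite{RS}. What is added is the control of the jumps of this wave function. The one for high density uses the entanglement entropy of a half-line, computed in the matrix product representation of Verstraete and Cirac \cite{VC}. Bounding an energy density by a second derivative of entropy is an idea from the quantum null energy condition \cite{BFKLW,W}, although no result from that theory is used.

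Section \ref{s2} fixes notation, and Section \ref{s3} contains the exclusion principles. Theorem \ref{main} is proved in Section \ref{s4}, and two consequences are recorded in Section \ref{s5}.

\section{Identical particles on the line}\label{s2}

In the Lieb-Liniger case we set $c=2\eta$ and
\begin{gather*}
\rho(x)=N\int|\psi(x,\bz)|^2d\bz,\qquad \tau(x)=N\int|\partial_1\psi(x,\bz)|^2d\bz,\\
\rho_2(x)=N(N-1)\int|\psi(x,x,\bz')|^2d\bz',
\end{gather*}
so that $2T_\LL=\int(\tau+c\rho_2)$.

Call $\psi$ \emph{regular} if it is normalized and equals $e^{-|\bx|^2/2}$ times a real symmetric polynomial. It suffices to prove $T_\LL\ge\int h(\rho)$, with $h\ge0$ continuous, for regular $\psi$. Indeed, passing to $|\psi|$ preserves $\rho$ and does not raise $T_\LL$. Regular functions are $H^1$-dense among real normalized symmetric ones, and $T_\LL$ is $H^1$-continuous. Finally, the approximating densities converge in $L^1$, so Fatou's lemma applies along a subsequence.

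For regular $\psi$ the density is a polynomial times $e^{-x^2}$, and hence takes each value finitely often. Where $\rho>0$ we put
\[
E=\tau+c\rho_2-\frac{\rho'^2}{4\rho}.
\]

We write $\varsigma(x_1,\dots,x_m)=\prod_{j<k}\sgn(x_k-x_j)$. The Pauli principle, which says that a fermionic one-particle density matrix is at most one, will be used in the following form. If $\varphi\in L^2(\R^m)$ is antisymmetric and $g\in L^2(\R^{m-1})$, then
\begin{equation}\label{pauli}
m\int_\R\Big|\int g(\bz)\varphi(y,\bz)\,d\bz\Big|^2dy\le\|g\|^2\|\varphi\|^2 .
\end{equation}

In the Calogero-Sutherland case the form domain consists of the symmetric $H^1$-functions that vanish on the diagonals \cite[Theorem 2]{LS}, and
\begin{equation}\label{TQ}
T^Q_\CS=\frac12\sum_{j=1}^N\int_{\{x_j\in Q\}}\Big(|\partial_j\psi|^2+\sum_{k\ne j}\frac{\alpha(\alpha-1)}{(x_j-x_k)^2}|\psi|^2\Big)d\bx .
\end{equation}

\section{Local exclusion}\label{s3}

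\subsection{The Lieb-Liniger gas at low density}

\begin{lem}[Pointwise exclusion, strong coupling]\label{strong}
Let $\psi$ be regular and $0<\beta<\pi$. There is a locally Lipschitz function $F$ with $|F|\le C_\beta\rho^2$ such that, with $\theta=(1+8\rho/c)^{-1}$,
\begin{equation}\label{S}
E-\theta\rho^2\Big(\frac F{\rho^2}\Big)'\ \ge\ \frac{4\theta^2F^2}\rho+\frac{\beta^2}4\theta^2\rho^3\qquad\text{a.e.}
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1: Fermionization.} The function $\psi_F=\varsigma\psi$ is antisymmetric. In the real space $L^2(\R^{N-1})$ define
\[
U(x)=\sqrt N\,\psi_F(x,\cdot),\qquad W(x)=\sqrt N\,(\varsigma\,\partial_1\psi)(x,\cdot).
\]
Then $\|U\|^2=\rho$, $\|W\|^2=\tau$ and $2\langle U,W\rangle=\rho'$. Thus $W_\perp=W-\frac{\rho'}{2\rho}U$ is orthogonal to $U$, and $E=\|W_\perp\|^2+c\rho_2$.

The kernel
\[
G(x,y)=\langle U(x),U(y)\rangle=N\int\psi(x,\bz)\psi(y,\bz)\prod_k\sgn(z_k-x)\sgn(z_k-y)\,d\bz
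\]
is continuous. On either side of the diagonal it is smooth up to the boundary and rapidly decaying. Differentiating, we obtain for $x\ne y$
\begin{gather*}
\partial_xG(x,y)=\langle W(x),U(y)\rangle+\zeta(x,y),\\
\zeta(x,y)=-2N(N-1)\int\varsigma(\bz')\psi(x,x,\bz')\,\psi_F(y,x,\bz')\,d\bz',
\end{gather*}
where $\zeta$ comes from the sign factors and is zero if $N=1$. For fixed $x$, the function $\psi_F(\cdot,x,\cdot)$ is antisymmetric in $N-1$ variables and has squared norm $\rho(x)/N$. Hence \eqref{pauli} gives $\int\zeta(x,y)^2dy\le4\rho(x)\rho_2(x)$.

By \eqref{pauli} we also have $\int|U(y)\rangle\langle U(y)|\,dy\le1$. Therefore
\[
A(x)=\int\sgn(x-y)\,|U(y)\rangle\langle U(y)|\,dy,\qquad Z(x)=\int\sgn(x-y)\,\zeta(x,y)U(y)\,dy
\]
satisfy $-1\le A\le1$ and $\|Z\|^2\le4\rho\rho_2$.

\emph{Step 2: The flux.} Let $\mu=\mu_x$ be the spectral measure of $A(x)$ in the vector $U(x)$. It lives on $[-1,1]$ and has mass $\rho(x)$. For $k\ge1$ its moments are
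\[
M_k(x)=\int_{\R^k}G(x,y_1)G(y_1,y_2)\cdots G(y_k,x)\prod_{j=1}^k\sgn(x-y_j)\,dy_j .
\]
Differentiating the two outer kernels and the $k$ signs gives
\[
\tfrac12M_k'=\langle W,A^kU\rangle+\langle Z,A^{k-1}U\rangle+\sum_{j=0}^{k-1}M_jM_{k-1-j},
\]
while $\frac12M_0'=\langle W,U\rangle$. Following \cite{RS}, put
\[
q(u,v)=-\beta\tan\frac{\beta(u+v)}4,\qquad\phi(u)=\int q(u,v)\,d\mu(v),\qquad F=\frac14\int\phi\,d\mu .
\]
Clearly $|F|\le C_\beta\rho^2$. The power series $q=\sum q_{kl}u^kv^l$ converges on a bidisc of radius larger than one, so $F=\frac14\sum q_{kl}M_kM_l$ may be differentiated termwise. Write $\phi[u,w]=\frac{\phi(u)-\phi(w)}{u-w}$. Since $\langle U,\phi(A)U\rangle=4F$, the result is
\[
\rho^2\Big(\frac F{\rho^2}\Big)'=\langle W_\perp,\phi(A)U\rangle+\langle Z,\phi[A,0]U\rangle+\iint\phi[u,w]\,d\mu(u)d\mu(w).
\]
Completing squares, we find
\begin{align*}
\|W_\perp\|^2-\theta\langle W_\perp,\phi(A)U\rangle&\ge-\frac{\theta^2}4\Big(\int\phi^2d\mu-\frac{16F^2}\rho\Big),\\
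c\rho_2-\theta\langle Z,\phi[A,0]U\rangle&\ge-\frac{\theta^2\rho}c\int\phi[v,0]^2d\mu(v).
\end{align*}
Now $\theta\rho/c=(1-\theta)/8$. The left side of \eqref{S} is therefore at least
\[
\frac{4\theta^2F^2}\rho+\theta\iiint\mathcal I\,d\mu(u)d\mu(v)d\mu(w),
\]
where
\begin{multline*}
\mathcal I=-\frac{q(u,v)-q(w,v)}{u-w}-\frac\theta4q(u,v)q(w,v)\\
-\frac{1-\theta}8\,\frac{q(u,v)-q(u,0)}v\,\frac{q(w,v)-q(w,0)}v .
\end{multline*}

\emph{Step 3: The integrand.} Set $X=\beta(u+v)/4$, $Y=\beta(w+v)/4$ and $z=X-Y$. All three lie in $(-\pi/2,\pi/2)$. With $\sinc z=z^{-1}\sin z$, the addition formulas give
\[
\mathcal I=\frac{\beta^2\theta}4+\frac{\beta^2}{4\cos X\cos Y}\Big[\sinc z-\theta\cos z-(1-\theta)\frac{\beta^2\sinc^2(\beta v/4)}{32\cos(\beta u/4)\cos(\beta w/4)}\Big].
\]
The last fraction is at most $\pi^2/16<2/\pi$, and $\sinc z\ge\max\{\cos z,2/\pi\}$. Hence the bracket is nonnegative, and $\mathcal I\ge\beta^2\theta/4$ proves \eqref{S}.
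\end{proof}

\subsection{The Lieb-Liniger gas at high density}

\begin{lem}[Pointwise exclusion, weak coupling]\label{weak}
Let $\psi$ be regular. There is a smooth function $J$, the derivative of a bounded function, such that at each point with $\rho>0$ and for every number $n>0$
\begin{equation}\label{Wk}
E+\frac{n\rho}2\Big(\frac J\rho\Big)'\ \ge\ \frac{n(n+2\rho)}{4\rho}J^2+\frac{2c\rho^2}\pi\arctan\frac{\pi n}c-\frac{\pi^2n^3}{24}.
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1: Reduction to matrices.} Work in the real bosonic Fock space, with vacuum $\Omega$ and annihilation operators $(b(x)\varphi)_{k-1}=\sqrt k\,\varphi_k(x,\cdot)$. Let $\mathcal K$ be the span of all vectors $b(x_1)\cdots b(x_k)\psi$ with $0\le k\le N$. This space is finite-dimensional, contains $\Omega$, and is invariant under every $b(x)$. The restrictions $B(x)=b(x)|_{\mathcal K}$ are commuting real matrices that depend analytically on $x$. With $\mathbf B(\bx)=B(x_1)\cdots B(x_k)$, define
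\begin{align*}
\ell(x)&=\sum_{k=0}^N\frac1{k!}\int_{(-\infty,x)^k}\mathbf B(\bx)^T\Omega\Omega^T\mathbf B(\bx)\,d\bx,\\
r(x)&=\sum_{k=0}^N\frac1{k!}\int_{(x,\infty)^k}\mathbf B(\bx)\psi\psi^T\mathbf B(\bx)^T\,d\bx .
\end{align*}
Note that $\Omega^T\mathbf B(\bx)\varphi=\sqrt{k!}\,\varphi_k(\bx)$. By analyticity, a vector in the kernel of $\ell(x)$ vanishes, and one in the kernel of $r(x)$ is orthogonal to $\mathcal K$. So both matrices are positive definite. Moreover
\begin{equation}\label{ode}
\ell'=B^T\ell B,\qquad r'=-BrB^T .
\end{equation}
If $X$ and $Y$ commute with all $B(y)$, then $\tr(X^T\ell Yr)=\langle X\psi,Y\psi\rangle$. This is seen by sorting the particles into those to the left and to the right of $x$. In particular $\tr(r\ell)=1$. The entanglement entropy
\[
\mathcal S(x)=-\tr\big(r\ell\log(r\ell)\big)
\]
is smooth and lies in $[0,\log\dim\mathcal K]$. We take $J=-\mathcal S'$.

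Fix a point $x_0$. For a constant invertible matrix $\Gamma$, the substitution
\[
B\to\Gamma B\Gamma^{-1},\qquad r\to\Gamma r\Gamma^T,\qquad\ell\to\Gamma^{-T}\ell\,\Gamma^{-1}
\]
preserves \eqref{ode}, $\mathcal S$ and the traces above. We may thus assume that $\ell(x_0)=1$ and $r(x_0)=\sigma=\operatorname{diag}(\sigma_j)$. For complex matrices put
\[
\omega(X)=\tr(X\sigma),\qquad\langle X,Y\rangle=\omega(X^*Y),\qquad\|X\|^2=\langle X,X\rangle .
\]
At $x_0$ we then have $\|B\|^2=\rho$, $\|B'\|^2=\tau$, $2\langle B,B'\rangle=\rho'$ and $\|B^2\|^2=\rho_2$. Hence $B'_\perp=B'-\frac{\rho'}{2\rho}B$ is orthogonal to $B$, and $E=\|B'_\perp\|^2+c\rho_2$.

Let $y_{jk}=\log(\sigma_k/\sigma_j)$ and $\Lambda_{jk}=y_{jk}B_{jk}$. Let $\mu=\sum_{j,k}\sigma_kB_{jk}^2\,\delta_{y_{jk}}$, a measure of mass $\rho$. From \eqref{ode},
\[
J=\int y\,d\mu=\langle B,\Lambda\rangle,\qquad\text{and we set}\quad I=\int y^2d\mu=\|\Lambda\|^2 .
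\]

\emph{Step 2: The derivative of $J$.} For $t>0$ consider the maximum over real matrices $O$,
\[
K_t(x)=\max_O\big\{2\tr(O^T\ell Br)-\tr(O^T\ell Or)-t\tr(\ell r\ell\,O\ell^{-1}O^T)\big\}.
\]
It is also invariant under the above substitution. At $x_0$ the maximum is nondegenerate and is attained at $O=O_t$, where
\begin{equation}\label{Oeq}
(O_t)_{jk}=\frac{\sigma_k}{\sigma_k+t\sigma_j}B_{jk},\qquad\text{that is,}\qquad t\sigma O=(B-O)\sigma .
\end{equation}
So $K_t=\int\frac{e^y}{e^y+t}d\mu$. Since $x_0$ was arbitrary, we have at every point
\begin{equation}\label{Jint}
J=\int_0^\infty\Big(K_t-\frac\rho{1+t}\Big)\frac{dt}t .
\end{equation}
To compute $K_t'(x_0)$ we may keep $O$ fixed. By \eqref{ode},
\begin{multline*}
K_t'=2\langle O,B'\rangle+2\langle BO-OB,B^2\rangle-\|BO\|^2+\|OB\|^2\\
+t\|BO^T\|^2+t\|O^TB\|^2-2t\tr(O^TB^TB\sigma O).
\end{multline*}
Equation \eqref{Oeq} yields the two identities
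\[
t\tr(O^TB^TB\sigma O)=\langle BO,B^2-BO\rangle,\qquad t\langle BO^T,O^TB\rangle=\langle OB,B^2-BO\rangle,
\]
and inserting them gives
\[
K_t'=2\langle O_t,B'\rangle+\|[B,O_t]\|^2+t\|[B,O_t^T]\|^2 .
\]
The function $K_t$ is rational in $t$, with coefficients smooth in $x$ and with poles on the negative axis. We may therefore differentiate \eqref{Jint} under the integral, and obtain
\begin{equation}\label{Jprime}
\rho\Big(\frac J\rho\Big)'=2\langle B'_\perp,\Lambda\rangle+D,\qquad D=\int_0^\infty\big(\|[B,O_t]\|^2+t\|[B,O_t^T]\|^2\big)\frac{dt}t .
\end{equation}

For complex $z$ let $B_z=\sigma^{-z}B\sigma^z$. Then $\int_0^\infty t^{z-1}O_t\,dt=\frac\pi{\sin\pi z}B_z$ for $0<\re z<1$. Since $[B,O_t]=O(t)$ as $t\to0$, the corresponding formula for this commutator extends to $|\re z|<1$. Plancherel's theorem for the Mellin transform gives
\begin{equation}\label{Dform}
D=\frac\pi2\int_\R\frac{\|BB_{i\lambda}-B_{i\lambda}B\|^2}{\sinh^2\pi\lambda}\,d\lambda+\int_\R\|P_\lambda-R_\lambda\|^2\,d\varpi(\lambda).
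\end{equation}
Here $P_\lambda=B(B_{1/2+i\lambda})^*$, $R_\lambda=(B_{1/2+i\lambda})^*B$, and $d\varpi=\frac\pi2\cosh^{-2}(\pi\lambda)\,d\lambda$ is a probability measure.

\emph{Step 3: A contour shift.} The function $g(z)=\omega\big(B^*(B_{-\bar z})^*BB_z\big)$ is a finite combination of real exponentials of $z$. It is thus entire and bounded in vertical strips. Using $B_z\sigma=\sigma B_{z+1}$ and cyclicity of the trace, we find
\[
g(0)=\rho_2,\qquad g(i\lambda)=\langle B_{i\lambda}B,BB_{i\lambda}\rangle,\qquad g(-\tfrac12+i\lambda)=\langle P_\lambda,R_\lambda\rangle .
\]
Put $a=c/(\pi n)$ and $\kappa=\frac1\pi\arctan(1/a)\in(0,\frac12)$, and define
\begin{gather*}
s(z)=\frac{\cos\pi z+a\sin\pi z}{\cos\pi z-a\sin\pi z},\\
M(z)=\frac{\pi n\,(1-s(z))}{2\sin^2\pi z}=\frac{-c}{\sin\pi z\,(\cos\pi z-a\sin\pi z)} .
\end{gather*}
We have $|s|=1$ on the lines $\re z=0$ and $\re z=-\frac12$. The function $M$ has period one and decays exponentially in vertical directions. Its poles are simple and lie at $\mathbb Z$, with residue $-c/\pi$, and at $\kappa+\mathbb Z$, with residue $c/\pi$. For $|s|=1$ we shall use the identity
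\begin{equation}\label{sq}
\|X-sY\|^2=\|X-Y\|^2+2\re\big[(1-s)\langle X,Y\rangle\big].
\end{equation}

On the line $z=i\lambda$, nonnegativity of \eqref{sq} shows that
\[
\frac{\pi n}4\,\frac{\|BB_{i\lambda}-B_{i\lambda}B\|^2}{\sinh^2\pi\lambda}\ge\re\,(Mg)(i\lambda).
\]
The only pole in the strip $-\frac12\le\re z\le0$ is at the origin. Cauchy's theorem gives
\[
\text{p.v.}\!\int(Mg)(i\lambda)\,d\lambda=\int(Mg)(-\tfrac12+i\lambda)\,d\lambda-c\rho_2 .
\]
On the line $z=-\frac12+i\lambda$ we have $M\,d\lambda=n(1-s)\,d\varpi$. Combining these facts with \eqref{Dform}, \eqref{sq} and $\|X\|\ge|\omega(X)|$, we obtain
\begin{equation}\label{key}
\frac n2D+c\rho_2\ge\frac n2\int\|P_\lambda-sR_\lambda\|^2d\varpi\ge\frac n2\int|\omega(P_\lambda)-s\,\omega(R_\lambda)|^2d\varpi,
\end{equation}
where $s=s(-\frac12+i\lambda)$.

\emph{Step 4: Moments of $\mu$.} By definition,
\[
\omega(P_\lambda)=\int e^{-y/2-i\lambda y}d\mu,\qquad\omega(R_\lambda)=\int e^{y/2-i\lambda y}d\mu .
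\]
Put $m(\lambda)=\int2\sinh(y/2)e^{-i\lambda y}d\mu$. By the scalar version of \eqref{sq}, the right side of \eqref{key} equals
\[
\frac n2\int|m|^2d\varpi+\re\iint k(y-y')\,d\mu(y)d\mu(y'),
\]
where $k(y)=\int M(-\frac12+i\lambda)e^{(-1/2+i\lambda)y}d\lambda$. Moving the line of integration one unit to the right gives $(e^y-1)k(y)=2c(e^{\kappa y}-1)$. Hence, by convexity of $\sinh$ on $[0,\infty)$,
\[
\frac{k(y)+k(-y)}2=c\Big(1-\frac{\sinh((\frac12-\kappa)y)}{\sinh(y/2)}\Big)\ge2c\kappa .
\]
The double integral is thus at least $2c\kappa\rho^2$.

Next, $\int e^{-i\lambda y}d\varpi=\frac{y/2}{\sinh(y/2)}$. Together with an integration by parts, this gives
\[
\int m\,d\varpi=J,\qquad\int i\tanh(\pi\lambda)\,m\,d\varpi=\frac I{2\pi}.
\]
The functions $1$ and $\sqrt3\tanh\pi\lambda$ are orthonormal in $L^2(\varpi)$. By Bessel's inequality and \eqref{key},
\[
\frac n2D+c\rho_2\ge2c\kappa\rho^2+\frac n2J^2+\frac{3n}{8\pi^2}I^2 .
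\]
Finally, $\|B'_\perp\|^2+n\langle B'_\perp,\Lambda\rangle\ge-\frac{n^2}4(I-J^2/\rho)$. Add the last two inequalities and use \eqref{Jprime}. Since
\[
\frac{3n}{8\pi^2}I^2-\frac{n^2}4I\ge-\frac{\pi^2n^3}{24},
\]
we arrive at \eqref{Wk}.
\end{proof}

\subsection{The Calogero-Sutherland gas}

\begin{lem}[Cubic local exclusion]\label{cubic}
Let $\alpha\ge1$ and $m\ge2$. If $\varphi\in H^1(Q^m)$ is symmetric and vanishes on the diagonals, then
\[
\int_{Q^m}\Big(\frac12|\nabla\varphi|^2+\sum_{j<k}\frac{\alpha(\alpha-1)}{(x_j-x_k)^2}|\varphi|^2\Big)\ge\frac{m^3}8\,\frac{\xi_\CS(\alpha)^2}{|Q|^2}\int_{Q^m}|\varphi|^2 .
\]
\end{lem}

\begin{proof}
The case $m=2$ is contained in \cite[Lemma 12]{LS}, where the inequality is proved with $m-1$ in place of $m^3/8$. Let $m\ge3$ and, by scaling, $|Q|=1$. The function $\varsigma\varphi$ is antisymmetric and in $H^1$. So the kinetic term contributes at least the Neumann energy of $m$ fermions,
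\[
\frac{\pi^2}2\sum_{k=0}^{m-1}k^2\ge\frac{5\pi^2}{54}m^3\ge\frac56m^3 .
\]
Keeping only nearest neighbors and using convexity, we have $\sum_{j<k}(x_j-x_k)^{-2}\ge(m-1)^3\ge\frac5{24}m^3$. On the other hand, the trial function $r^2$ shows that $\xi_\CS(\alpha)^2\le\frac{20}3+\frac53\alpha(\alpha-1)$.
\end{proof}

\section{Lieb-Thirring inequalities}\label{s4}

\subsection{The Lieb-Liniger case}

\begin{thm}[Density functionals]\label{func}
The inequality $T_\LL\ge\frac12\int h(2\eta/\rho)\rho^3$ holds for each of $h=f_\rw$, $h=f_\rs$ and $h=f$.
\end{thm}

\begin{proof}
The three functions are nonnegative by Lemma \ref{elem} below, so we may take $\psi$ regular. Write $\gamma=c/\rho$, and let a dot denote $d/d\rho$. We have $h=\chi_\rw f_\rw+\chi_\rs f_\rs$, where $(\chi_\rw,\chi_\rs)$ is one of
\[
(1,0),\qquad(0,1),\qquad\Big(\frac{32}{32+\gamma},\frac\gamma{32+\gamma}\Big).
\]
Terms with zero weight are omitted in what follows.

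In Lemma \ref{weak} choose $n=\nu\rho=\min\{\frac23\rho,\frac2\pi\sqrt{c\rho}\}$. Set
\begin{align*}
s_\rw&=J/\rho,& p_\rw&=\tfrac12\chi_\rw n\rho,& d_\rw&=\tfrac14\chi_\rw n\rho(n+2\rho),\\
s_\rs&=-F/\rho^2,& p_\rs&=\chi_\rs\theta\rho^2,& d_\rs&=4\chi_\rs\theta^2\rho^3 .
\end{align*}
Let $\tilde f_\rw=f_\rw$ and $\tilde f_\rs=(\beta/\pi)^2f_\rs$. After multiplication by the weights, \eqref{Wk} and \eqref{S} both take the form
\[
\chi_iE+p_is_i'\ge d_is_i^2+\chi_i\tilde f_i\rho^3,\qquad i\in\{\rw,\rs\}.
\]
Now $(p_is_i)'=p_is_i'+\dot p_i\rho's_i$, and
\[
d_is_i^2+\dot p_i\rho's_i\ge-a_i\frac{\rho'^2}{4\rho},\qquad a_i=\frac{\rho\dot p_i^2}{d_i}.
\]
Summing over $i$, with the locally Lipschitz function $\Phi=\frac12\chi_\rw nJ-\chi_\rs\theta F$, we get
\begin{equation}\label{sum}
\tau+c\rho_2+\Phi'\ge(1-a_\rw-a_\rs)\frac{\rho'^2}{4\rho}+(\chi_\rw\tilde f_\rw+\chi_\rs\tilde f_\rs)\rho^3\qquad\text{a.e.}
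\end{equation}

We claim that $a_\rw+a_\rs\le1$. Put $\delta=1-\theta=-\rho\dot\theta/\theta$. Since $n\le\frac23\rho$, $0\le\rho\dot n\le n$ and $\dot\chi_\rw\ge0$,
\[
a_\rw\le\chi_\rw\Big(1+\frac{\rho\dot\chi_\rw}{2\chi_\rw}\Big)^2,\qquad a_\rs=\chi_\rs\Big(1-\frac\delta2+\frac{\rho\dot\chi_\rs}{2\chi_\rs}\Big)^2 .
\]
This settles the two constant choices. For the third, $\rho\dot\chi_\rw=-\rho\dot\chi_\rs=\chi_\rw\chi_\rs$ and $\chi_\rw=4\delta/(1+3\delta)$, so
\[
1-a_\rw-a_\rs\ge\chi_\rs\Big(\delta-\frac{\delta^2}4-\frac{\chi_\rw}4(1+2\delta)\Big)=\chi_\rs\delta^2\Big(\frac1{1+3\delta}-\frac14\Big)\ge0 .
\]

As $J$ is the derivative of a bounded function, it tends to zero along suitable sequences $x\to\pm\infty$. Since $|F|\le C_\beta\rho^2$, so does $\Phi$. Integrate \eqref{sum} between such points, pass to the limit, and let $\beta\to\pi$.
\end{proof}

\begin{lem}\label{elem}
For all $\gamma>0$,
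\[
f_\rw(\gamma)\ge\Big(\gamma-\frac4{3\pi}\gamma^{3/2}\Big)_+,\qquad f(\gamma)\ge\frac{\pi^2}8\frac\gamma{\gamma+2}\ge\frac12\xi_\LL(\gamma)^2 .
\]
\end{lem}

\begin{proof}
For $\gamma\le\pi^2/9$ we have
\begin{equation}\label{fsmall}
f_\rw=\gamma-\frac{2\gamma}\pi\arctan\frac{\sqrt\gamma}2-\frac{\gamma^{3/2}}{3\pi}\ge\gamma-\frac4{3\pi}\gamma^{3/2}>0 .
\end{equation}
For $\gamma>\pi^2/9$ we have $f_\rw'=1-\frac4\pi\int_0^{3\gamma/2\pi}(1+t^2)^{-2}dt>0$. By the Cauchy-Schwarz inequality and $\int_0^\infty(1+t^2)^{-4}dt=5\pi/32$, the integral is at most $\sqrt{15\gamma/64}\le\frac12\sqrt\gamma$. Thus $f_\rw'\ge1-\frac2\pi\sqrt\gamma$, and the first claim follows.

Let $\gamma\le5/2$. The first claim and $\sqrt\gamma\le(\gamma+2)/\sqrt8$ give
\[
f/\gamma\ge0.92\,\big(1-0.151(\gamma+2)\big).
\]
This affine function exceeds the convex function $\frac{\pi^2}8(\gamma+2)^{-1}$ at $\gamma=0$ and at $\gamma=5/2$, and hence in between.

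Let $\gamma\ge5/2$, and put $u=1/\gamma$ and $x=\gamma/8$. The desired bound on $f$ is equivalent to
\[
f_\rw+\frac{\pi^2}{32}\Big(\frac{2x^3}{(1+x)^2}-x\Big)\ge\frac{15\pi^2}{128}\,\frac1{1+2u},
\]
and $15\pi^2/128<1.157$. From $\arctan t\ge t-t^3/3$ we get $f_\rw\ge\frac43-\frac{\pi^2}{81}-1.95u^2$. For $\gamma\ge20$ the bracket is positive and $f_\rw>1.2$, which suffices. In general the bracket is at least $-\frac12$, because $(x-1)^2(2x+1)\ge0$. So it remains to check that
\[
1.057-1.95u^2\ge\frac{1.157}{1+2u},\qquad\tfrac1{20}\le u\le\tfrac25 .
\]
This holds at both endpoints, with a concave left side and a convex right side.

Finally, the first term in the partial fraction expansion of the tangent gives $\gamma=\xi\tan\xi\ge8\xi^2/(\pi^2-4\xi^2)$. This is the last claim.
\end{proof}

Theorem \ref{func} and Lemma \ref{elem} prove \eqref{m1}, \eqref{m2} and \eqref{m3}. The asymptotics of $f$ follow from \eqref{fdef} and \eqref{fsmall}. As $\xi_\LL$ is increasing and $\rho\le\rho^*$, we also obtain \eqref{LS1} with $C_\LL=1/4$.

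\begin{thm}[Optimality]\label{opt}
Fix $\eta>0$.
\begin{enumerate}
\item[(i)] Suppose $a>0$, $b\ge0$ and $T_\LL\ge\int(a\rho^2-b\rho^{3/2})_+$ for all $N$ and $\psi$. Then $a\le\eta$, and if $a=\eta$ then $b\ge\frac2{3\pi}(2\eta)^{3/2}$.
\item[(ii)] Suppose $T_\LL\ge\frac12\int h(2\eta/\rho)\rho^3$ for some $N$ and all $\psi$, where $h\ge0$ has a limit at infinity. Then $h(\infty)\le\pi^2/4$. Likewise, $C_\LL\le1/2$ in \eqref{LS1}.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Take the Dirichlet ground state on $[0,L]$ and let $N,L\to\infty$ with $N/L=\bar\rho$ fixed. The limiting energy per length does not depend on the boundary conditions and equals $\frac12e(2\eta/\bar\rho)\bar\rho^3$ \cite{LL,LSY}. The integrand in (i) is convex in $\rho$, so Jensen's inequality gives $\frac12e(2\eta/\bar\rho)\bar\rho^3\ge a\bar\rho^2-b\bar\rho^{3/2}$. Let $\bar\rho\to\infty$ and use \eqref{bog}.

(ii) Let $u\in C_c^\infty(\R)$ be real and normalized. Let $\psi$ be the symmetrized product of $N$ disjointly supported translates of $L^{-1/2}u(\cdot/L)$. Then
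\[
T_\LL=\frac N{2L^2}\int u'^2,\qquad\int\rho^3=\frac N{L^2}\int u^6,\qquad\rho\le\rho^*\le\frac{\|u\|_\infty^2}L .
\]
Let $L\to\infty$. The infimum of $\int u'^2/\int u^6$ is $\pi^2/4$ \cite{SN}, and $\xi_\LL(\infty)=\pi/2$. Both claims follow.
\end{proof}

\subsection{The Calogero-Sutherland case}

\begin{thm}\label{CSthm}
The largest constant for which \eqref{LS2} holds for all $\alpha\ge1$, $N\ge2$ and $\psi$ is $C_\CS=1/8$.
\end{thm}

\begin{proof}
Let $h(x)=(x-1)_+$ for $0\le x\le2$ and $h(x)=x^3/8$ for $x\ge2$. This function is convex. As in \cite{LS}, split the integral \eqref{TQ} according to which particles lie in $Q$, and drop their interaction with the others. With $N_Q(\bx)$ the number of particles in $Q$, Lemma \ref{cubic} and Jensen's inequality give
\[
T^Q_\CS\ge\frac{\xi_\CS(\alpha)^2}{|Q|^2}\int h(N_Q)|\psi|^2d\bx\ge\frac{\xi_\CS(\alpha)^2}{|Q|^2}\,h\Big(\int_Q\rho\Big).
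\]
This is \eqref{LS2} with $C_\CS=1/8$.

Conversely, let $N=2$ and $Q=[0,1]$. Let $\psi$ be the symmetrized product of two bump functions supported in $(0,\varepsilon)$ and $(1-\varepsilon,1)$. Then $\int_Q\rho=2$ and
\[
T^Q_\CS\le C_\varepsilon+\frac{\alpha(\alpha-1)}{(1-2\varepsilon)^2},\qquad\text{whereas}\qquad\xi_\CS(\alpha)^2\ge\alpha(\alpha-1).
\]
Letting $\alpha\to\infty$ and then $\varepsilon\to0$ gives $8C_\CS\le1$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Some applications}\label{s5}

\subsection{The gas in a box}

Suppose that $\rho$ is supported in an interval of length $L$, and put $\bar\rho=N/L$. By \eqref{m2} and Jensen's inequality,
\[
\frac{T_\LL}L\ge\eta\bar\rho^2-\frac2{3\pi}(2\eta\bar\rho)^{3/2}
\]
for every finite $N$ and $L$. The corresponding bound in \cite{LS} assumed that $\rho^*$ is at most a fixed multiple of $\bar\rho$. In the thermodynamic limit we obtain $e(\gamma)\ge\gamma-\frac4{3\pi}\gamma^{3/2}$ for all $\gamma$, without using the Bethe ansatz.

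\subsection{External potentials}

Let $V$ be a real potential, $V_-=\max\{-V,0\}$, and
\[
\mathcal P(v)=\sup_{\rho>0}\Big\{v\rho-\frac12f(2\eta/\rho)\rho^3\Big\}.
\]
By \eqref{m1}, for every $N$,
\[
\hat T_\LL+\sum_{j=1}^NV(x_j)\ \ge\ -\int_\R\mathcal P(V_-(x))\,dx .
\]
For fixed $\eta$, the asymptotics of $f$ give
\[
\mathcal P(v)\sim\frac{4\sqrt2}{3\sqrt3\,\pi}v^{3/2}\quad(v\to0),\qquad
\mathcal P(v)=\frac{v^2}{4\eta}+\frac2{3\pi}v^{3/2}+O(v)\quad(v\to\infty).
\]
The first expression is the sharp fermionic bound of \cite{RS} in our units. The second consists of the mean-field and Bogoliubov terms in the pressure of the homogeneous gas.

\end{document}
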